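\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{A short proof of the matching theorems\\ for arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bijection $\varphi:A\to B$ between finite subsets of a group is called a
\textit{matching} if no product $a\varphi(a)$ lies in $A$. Eliahou and
Lecouvey, extending results of Losonczy, proved that every finite set
avoiding $1$ is matched to itself, and that the conditions $|A|=|B|$ and
$1\notin B$ always suffice for a matching exactly when the group is
torsion-free or of prime order.

We derive both theorems from Hall's marriage theorem and one elementary
inequality, which is proved in a few lines with Kemperman's transform.
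No addition theorem is assumed.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a multiplicative group, not necessarily abelian, and
$A,B$ are nonempty finite subsets of $G$. A bijection $\varphi:A\to B$ is a
\textit{matching} if
$$
a\varphi(a)\notin A \quad \text{for every } a\in A.
$$
Matchings go back to the work of Fan and Losonczy \cite{FanLos} on canonical
forms of symmetric tensors. A matching can exist only if $|A|=|B|$ and
$1\notin B$, and $G$ has the \textit{matching property} when these two
conditions always suffice.

The two basic results of the subject are due to Losonczy \cite{Los} for
abelian groups, and to Eliahou and Lecouvey \cite{EL} in general.

\begin{theorem}[\cite{EL}]\label{thm:property}
The groups with the matching property are exactly the torsion-free groups
and the cyclic groups of prime order.
\end{theorem}

\begin{theorem}[\cite{EL}]\label{thm:self}
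In any group, a nonempty finite subset $A$ admits a matching to itself if
and only if $1\notin A$.
\end{theorem}

The earlier proofs known to us for arbitrary groups verify Hall's condition
by means of addition theorems. In \cite{EL}, Theorem~\ref{thm:property} rests
on Olson's theorem \cite{Ols}, and Theorem~\ref{thm:self} on Kemperman's
theorem on uniquely represented products \cite{Kem}. Olson's theorem also
underlies the extension of Theorem~\ref{thm:property} by Aliabadi, Hadian
and Jafari \cite{AHJ}, while Hamidoune's extension \cite{Ham} uses the
isoperimetric method. One can replace Olson's theorem in \cite{EL} by
Kemperman's bound for torsion-free groups together with the
Cauchy--Davenport theorem. For abelian groups, Aliabadi and Losonczy
\cite{AL} dispensed with addition theorems, and obtained both results from
Hall's theorem and the Dyson transform. Their approach is the closest to
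ours in spirit, but it needs commutativity.

\medskip

In Section~\ref{sec:lemma} we prove from scratch a single inequality which
takes the place of all these tools. The transform and the extremal choice
in its proof are Kemperman's \cite{Kem}. The simplification comes from
applying them to all pairs of sets which lie, along with their product, in
a fixed finite set. No side condition then has to be preserved, and no
structure theorem for product sets is needed. Both theorems are deduced in
Section~\ref{sec:proofs}.

\section{A nonabelian additive lemma}\label{sec:lemma}

For $U,V\subset G$, write $UV=\{uv\mid u\in U,\ v\in V\}$. For $X\subset G$,
let
$$
P(X)=\{g\in G\mid \langle g\rangle\subset X\}
$$
be the union of the subgroups of $G$ contained in $X$.

\begin{lemma}\label{lem}
Let $X$ be a finite subset of $G$. If $U$, $V$ and $UV$ are subsets of $X$,
then
$$
|U|+|V|\le |X|+|P(X)|.
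$$
\end{lemma}

\begin{proof}
Call a pair $(U,V)$ of possibly empty sets \textit{admissible} if
$U,V,UV\subset X$. It is enough to treat an admissible pair with $|U|+|V|$
maximum and, subject to this, with $|U|$ maximum.

Let $g\in U\cap V$, and consider the two pairs
$$
(U\cup Ug,\ V\cap g^{-1}V)
\qquad\text{and}\qquad
(U\cap Ug^{-1},\ V\cup gV).
$$
Both are admissible: the four sets lie in $X$ because $Ug,gV\subset UV$,
and the two product sets lie in $UV$ because $(ug)v=u(gv)$. Since
$|U\cap Ug^{-1}|=|Ug\cap U|$ and $|V\cap g^{-1}V|=|gV\cap V|$, the sizes of
the four sets add up to $2(|U|+|V|)$. So both pairs attain the maximum, and
the choice of $U$ forces $Ug\subset U$. As $g\in U$, all positive powers of
$g$ lie in the finite set $U$. Hence $g$ has finite order and
$\langle g\rangle\subset U\subset X$.

Thus $U\cap V\subset P(X)$, and
$|U|+|V|=|U\cup V|+|U\cap V|\le |X|+|P(X)|$.
\end{proof}

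\medskip

The idea of transforming by an element of $U\cap V$ comes from the proof of
Kemperman's unique representation theorem, for which see
\cite[Theorem~5]{Nath}. In that proof both sets contain $1$, the element
$1$ has only one representation as a product, and these properties must be
checked again for each transformed pair. Dropping them removes those
checks. It also lets the same argument reach Theorem~\ref{thm:property},
where a uniquely represented product need not exist.

\section{Proofs of the theorems}\label{sec:proofs}

The only result we quote is the marriage theorem.

\begin{theorem}[Hall \cite{Hall}]
Let $A,B$ be finite sets of equal size and let $R\subset A\times B$. For
$S\subset A$, put $N(S)=\{b\in B\mid (s,b)\in R \text{ for some } s\in S\}$.
If $|N(S)|\ge|S|$ for every $S\subset A$, then some bijection
$\varphi:A\to B$ satisfies $(a,\varphi(a))\in R$ for all $a\in A$.
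\end{theorem}

Suppose that $|A|=|B|$ and that there is no matching from $A$ to $B$. With
$R=\{(a,b)\in A\times B\mid ab\notin A\}$, Hall's theorem gives a
necessarily nonempty set $S$ with $|N(S)|<|S|$. Putting
$T=B\setminus N(S)$, we obtain
\begin{equation}\label{obstruction}
\emptyset\ne S\subset A,\qquad T\subset B,\qquad ST\subset A,\qquad
|S|+|T|>|A|.
\end{equation}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:self}]
If $1\in A$, the element $a$ sent to $1$ by a bijection $\varphi:A\to A$ has
$a\varphi(a)=a\in A$, so there is no matching. If $1\notin A$, then
$P(A)=\emptyset$, and Lemma~\ref{lem} with $(X,U,V)=(A,S,T)$ shows that
(\ref{obstruction}) cannot hold for $B=A$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:property}]
For necessity we use Losonczy's example \cite{Los}. If $G$ has torsion and
is not of prime order, it has a proper subgroup $H$ of prime order. Take
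$A=H$, and form $B$ from $H$ by replacing $1$ with an element outside $H$.
Any $h\in H\setminus\{1\}$ belongs to $B$ and satisfies $Ah=A$, so no
element of $A$ can be matched to it.

\smallskip

Now let $G$ be torsion-free or of prime order, and let $|A|=|B|$ with
$1\notin B$. If there is no matching, take $S,T$ as in (\ref{obstruction}),
choose $s\in S$, and set
$$
X=s^{-1}A,\qquad U=s^{-1}S,\qquad V=T\cup\{1\}.
$$
Then $UV=s^{-1}(ST\cup S)\subset X$, and $U,V\subset UV$ since
$1\in U\cap V$. The set $X$ is finite, and $X\ne G$ because $|X|=|B|$ and
$1\notin B$. For $g\ne1$, the subgroup $\langle g\rangle$ is either
infinite or equal to $G$, so $P(X)=\{1\}$. As $1\notin T$, Lemma~\ref{lem}
gives
$$
|S|+|T|+1=|U|+|V|\le|X|+1=|A|+1,
$$
which contradicts (\ref{obstruction}).
\end{proof}

\bigskip

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] The last argument uses the hypothesis on $G$ only to get
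$P(s^{-1}A)=\{1\}$. It therefore shows, in any group, that a set $A$
containing no coset of a nontrivial subgroup is matched to every $B$ with
$|B|=|A|$ and $1\notin B$. This recovers \cite[Theorem~1.2]{AHJ}.

\item[(ii)] For $1\notin X$, Lemma~\ref{lem} reads $|U|+|V|\le|X|$, which is
a form of Kemperman's unique representation theorem. Corollary~2.2 in the
November 2006 version of \cite{EL} states $|U|+|V|+1\le|X|$ for nonempty
$U,V$. The extra $1$ must be dropped, as is shown by $U=V=\{g\}$ and
$X=\{g,g^2\}$ with $g^2\ne1$. This does not affect the theorems of
\cite{EL}.
\end{enumerate}

\end{document}
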